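\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\zero}{{\mathbf 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]
  {\par\noindent{\bf #1:\quad}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Effective Categoricity of Boolean Algebras\\ at Infinite Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, structures are countable and languages are computable. We call a
structure \emph{computable} when some algorithm decides its atomic diagram. For
a Turing degree $\mathbf d$, a computable structure $\A$ is \emph{$\mathbf
d$-computably categorical} if $\mathbf d$ computes an isomorphism from $\A$ to
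each of its computable copies. It is \emph{$\Delta^0_\alpha$ categorical} if
these isomorphisms can always be taken to be $\Delta^0_\alpha$. It is
\emph{relatively $\Delta^0_\alpha$ categorical} if each copy $\B$, computable or
not, is isomorphic to $\A$ by a map that is $\Delta^0_\alpha$ in the atomic
diagram of $\B$. For infinite $\alpha$ we follow \cite{AK}, so that
$\Delta^0_\alpha$ means computable in $\zero^{(\alpha)}$. The least $\mathbf d$
for which $\A$ is $\mathbf d$-computably categorical, if there is one, is the
\emph{degree of categoricity} of $\A$ \cite{FKM}. It is \emph{strong} if $\A$
has two computable copies all of whose isomorphisms compute $\mathbf d$.

The relative notion has a syntactic description.

\begin{theorem}[Ash, Knight, Manasse and Slaman \cite{AKMS}; Chisholm \cite{Ch}]
\label{scott}
A computable structure is relatively $\Delta^0_\alpha$ categorical if and only
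if there is a c.e.\ set of computable $\Sigma_\alpha$ formulas, over a fixed
finite tuple of parameters, such that every tuple satisfies one of them and
tuples satisfying the same one are automorphic.
\end{theorem}

For arbitrary structures, the plain notion has no such description. Goncharov
\cite{G} separated the two notions for $\alpha=1$, and Goncharov, Harizanov,
Knight, McCoy, Miller and Solomon \cite{GHKMMS} did so at all successor levels.
Downey, Kach, Lempp, Lewis-Pye, Montalb\'an and Turetsky \cite{DKLLMT} proved
that computable categoricity is a $\Pi^1_1$ complete property. Turetsky \cite{T}
coded the paths of a tree into the automorphisms of a computably categorical
structure. Csima and Rossegger \cite{CR} used his method to describe the strong
degrees of categoricity above $\zero''$.

These structures were built for the purpose, and in familiar classes one hopes
for an algebraic answer. Calvert, Cenzer, Harizanov and Morozov \cite{CCHM}
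carried out this program for equivalence structures. They showed that the two
notions agree at levels $1$ and $3$, and they described the relatively
$\Delta^0_2$ categorical structures. Kach and Turetsky \cite{KT} then found that
the notions differ at level $2$; see also \cite{DMN}, and see \cite{FHT} for
trees and abelian groups.

Boolean algebras have been the standard example of good behavior. Goncharov and
Dzgoev \cite{GD} and Remmel \cite{R} showed that the computably categorical
ones are those with finitely many atoms. McCoy \cite{Mc1,Mc2} listed the
relatively $\Delta^0_2$ and relatively $\Delta^0_3$ categorical algebras, and
Bazhenov \cite{B14} proved that every $\Delta^0_2$ categorical algebra is
relatively $\Delta^0_2$ categorical. Bazhenov also found the degrees of
categoricity of the superatomic algebras \cite{B13}; see the survey \cite{B21}.
We know of no earlier example of a Boolean algebra for which the two notions
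differ at any level, or whose degree of categoricity is not of the form
$\zero^{(\alpha)}$.

We show that the good behavior ends shortly after level $\omega$.

\begin{theorem}\label{main}
From an index for a computable tree $T\subseteq\omega^{<\omega}$, we can
effectively find computable Boolean algebras $\B_0$ and $\B_1$ with the
following properties.
\begin{enumerate}
\item[(a)] $\B_0\cong\B_1$ if and only if $T$ has an infinite path. Every
isomorphism from $\B_0$ to $\B_1$ computes $\zero^{(\omega+4)}$ and a path
through $T$.
\item[(b)] If $T$ has no path, then $\B_0$ is $\Delta^0_{\omega+4}$ categorical.
\item[(c)] If $T$ has exactly one path $f$, then $\B_0$ is
$(f\oplus\zero^{(\omega+4)})$-computably categorical.
\end{enumerate}
\end{theorem}

For every computable ordinal $\alpha\geq\omega+4$, we deduce the following.

\smallskip
(i) The index set of the $\Delta^0_\alpha$ categorical Boolean algebras is
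$\Pi^1_1$ complete. Thus the classification that exists at levels $1$ and $2$
has no counterpart at level $\alpha$.

(ii) Some $\Delta^0_{\omega+4}$ categorical Boolean algebra is not relatively
$\Delta^0_\alpha$ categorical. So the two notions differ at level $\alpha$, and
there is no computable bound on the gap between them.

(iii) Every degree between $\zero^{(\alpha)}$ and $\zero^{(\alpha+1)}$ is the
strong degree of categoricity of a Boolean algebra.
\smallskip

We make no claim about the levels $3\leq\alpha<\omega+4$.

Several ingredients come from earlier work. Labels that distinguish elements
for a while and later become equal are due to Goncharov. The coding of a path by
finite sets added modulo $2$ is adapted from Turetsky \cite{T}, and the idea of
recording the outcomes of the construction in that path is from \cite{CR}. Our
algebras $L_c$ are of the kind introduced by Feiner \cite{Fe}. Boolean algebras
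are known to be Borel complete \cite{CG}, and even faithfully so \cite{GHM}, but
those codings do not control the computable copies.

The main obstacle is that a Boolean algebra has no edges. A point is connected
with other points only by being their limit, and a copy may move any finite
number of pieces to the wrong place. Hence no finite piece found near a point is
evidence about that point. We deal with this in three ways. A label records that
something does \emph{not} accumulate at a point. The finite errors made while
writing a label are absorbed by a piece reserved for that label. Finally, the
information hidden at a point can be recovered from any one of its descendants,
at any depth.

In Section 2, we turn labeled forests into computable Boolean algebras and show
how to read the labels in an arbitrary computable copy. In Section 3, we build
the forest associated with a tree and prove Theorem \ref{main} and its
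corollaries.

\section{Computable Boolean Algebras}

Let $\Omega=\zero^{(\omega)}$ and $O=\Omega''$, so that
$O''=\zero^{(\omega+4)}$. We identify the elements of a Boolean algebra with the
clopen subsets of its Stone space, and we speak of the points of the algebra. A
\emph{factor} of $\A$ is a relative algebra $\A\upharpoonright a$ with $a\neq0$.
We write $a\cong\B$ for $\A\upharpoonright a\cong\B$. Direct products correspond
to disjoint unions of spaces.

Given nontrivial algebras $A_0,A_1,\dots$, let $\sum_iA_i$ be the algebra whose
space is the one-point compactification of the disjoint union of their spaces.
The $A_i$ are its \emph{shells}, and the new point is its \emph{center}. A
\emph{tail} is what remains when finitely many shells are removed. The
isomorphism type of the sum does not change if we permute the shells, cut each
one into finitely many pieces, or merge them in finite groups. For a countable
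family $\F$, we write $\sum\F$ for the sum in which each member of $\F$ is
repeated infinitely often.

\begin{lemma}\label{absorb}
\begin{enumerate}
\item[(a)] Suppose that each $A_i$ is isomorphic to a factor of infinitely many
$B_j$, and each $B_j$ to a factor of infinitely many $A_i$. Then
$\sum_iA_i\cong\sum_jB_j$.
\item[(b)] If $A$ is isomorphic to a factor of a shell that is repeated
infinitely often in $\sum_iA_i$, then $A\times\sum_iA_i\cong\sum_iA_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Work on the two sides alternately. Take the first shell that is not used up,
and match what remains of it with a factor of an untouched shell on the other
side. Every shell is cut into at most two pieces, and the pieces are paired.

(b) Cut a copy of $A$ from each repetition of the shell. One more copy of $A$
then makes no difference.
\end{proof}

\begin{defn}
The \emph{basic} algebras are the two-element algebra $S_0$, the atomless
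algebra $C$, and, for $k,c,n\in\omega$, the algebras
\[
S_{k+1}=\sum\{S_k\},\qquad L_c=M_c^0=\sum\{S_c,C\},\qquad
M_c^{n+1}=\sum\{M_c^n\},
\]
\[
M_c^\omega=\sum\{M_c^n:n<\omega\},\qquad N_c=\sum\{M_c^\omega,L_{c+1}\}.
\]
A \emph{$c$-point}, or point of \emph{color} $c$, is the center of a clopen copy
of $L_c$.
\end{defn}

The center of $L_c$ is its only point that is a limit both of isolated points
and of atomless elements. The ranks of the nearby superatomic elements determine
$c$. In the closure of the $c$-points, the center of $M_c^\beta$ has
Cantor--Bendixson rank $\beta$, and the center of $N_c$ has rank $\omega+1$. It
follows that the center of a basic algebra is not locally homeomorphic to any
point of its shells. By Lemma \ref{absorb}, every neighborhood of the center is
a copy of the whole algebra. By induction, every factor of a basic algebra is a
finite product of basic algebras.

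\begin{lemma}\label{basic}
In a computable Boolean algebra, the relation $a\cong A$ is decidable in
$\Omega$ when $A$ is one of $S_k$, $C$, $M_c^n$ with $n<\omega$. It is decidable
in $O''$ for every basic $A$. This is uniform in $A$ and in the given algebra.
\end{lemma}

\begin{proof}
The cases $S_0$ and $C$ are clear. Let $A=\sum\F$, and let $J$ be the ideal of
finite disjoint unions of copies of factors of members of $\F$. We claim that
$a\cong A$ if and only if the following hold:
\begin{enumerate}
\item[(i)] $a\notin J$;
\item[(ii)] for every $b\leq a$, one of $b$ and $a\setminus b$ is in $J$;
\item[(iii)] every $b\leq a$ with $b\notin J$ contains a copy of each member of
$\F$.
\end{enumerate}
The algebra $A$ has these properties, because no neighborhood of its center is
in $J$. Conversely, (i) and (ii) say that the members of $J$ below $a$ are the
clopen sets that omit a certain point $x$. Using (iii), cut $a\setminus\{x\}$
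into a sequence of copies of factors of members of $\F$, among which every
member of $\F$ occurs infinitely often. Then $a\cong A$ by Lemma
\ref{absorb}(a).

Membership in $J$ is expressed by an existential quantifier over isomorphism
with earlier basic algebras. So for $S_k$ and $M_c^n$ we effectively obtain
arithmetical formulas, and $\Omega$ decides these. For $M_c^\omega$, the ideal
$J$ is $\Sigma^0_1(\Omega)$ and the criterion is $\Pi^0_2(\Omega)$. For $N_c$,
the ideal is $\Sigma^0_3(\Omega)$ and the criterion is $\Pi^0_4(\Omega)$.
\end{proof}

\subsection{The algebra of a labeled forest}

\begin{defn}
A \emph{labeled forest} consists of the following data.
\begin{enumerate}
\item[(i)] A computable forest of \emph{vertices}, with computable parent and
depth functions, in which every vertex has a child.
\item[(ii)] Pairwise disjoint, uniformly computable sets of \emph{kinds of depth
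$d$} and of \emph{labels of depth $d$}. The latter set is denoted by
$\Lambda_d$. Kinds are coded by multiples of $3$, and labels by numbers
congruent to $1$ modulo $3$.
\item[(iii)] For each vertex $v$ of depth $d$, a kind $\kappa(v)$ of depth $d$
and a set $\Lambda(v)\subseteq\Lambda_d$. The function $\kappa$ is computable,
and the sets $\Lambda(v)$ are uniformly c.e.\ in $O$.
\end{enumerate}
\end{defn}

For a vertex $v$ of depth $d$, let $X_v$ be the sum with these shells:
\begin{enumerate}
\item[(1)] infinitely many copies of $L_{\kappa(v)}$, of $X_w$ for each child
$w$ of $v$, and of $M_\ell^n$ for each $\ell\in\Lambda_d$ and $n<\omega$;
\item[(2)] infinitely many copies of $M_\ell^\omega$ for each
$\ell\in\Lambda_d\setminus\Lambda(v)$;
\item[(3)] one copy of $N_\ell$ for each $\ell\in\Lambda_d$.
\end{enumerate}
The shells in (1) and (2) are the \emph{repeated} shells.

To interpret this recursion, unfold it. Each occurrence of an algebra $X_w$,
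including $X_v$ itself, is an element, which we call a \emph{box}. The algebra
$X_v$ is generated by the boxes and by the elements of the basic shells. The
center of a box $X_w$ is a \emph{node} with vertex $w$, and it has the kind and
depth of $w$. The \emph{children} of a node are the centers of the boxes among
its shells. Every point is a node, a point of a basic shell, or the intersection
of an infinite descending sequence of boxes.

For a finite set $E\subseteq\Lambda_d$, let $X_v^E$ be $X_v$ without the shells
$N_\ell$ for $\ell\in E$. Every tail of $X_v$ is isomorphic to some $X_v^E$.
The basic algebras and the algebras $X_v^E$ will be called \emph{standard}. Each
nonzero element of $X_v$ is a finite disjoint union of tails of boxes and
elements of basic shells. It is therefore a finite disjoint union of copies of
standard algebras.

We need the following standard theorem on orderings; see \cite{AJK} and
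\cite[Chapters 9 and 18]{AK}. From an index for a $Y''$-computable linear
ordering $\lambda$ with a specified least element, we can effectively find an
index for a $Y$-computable copy of $\omega\cdot\lambda$.

\begin{lemma}\label{copy}
Uniformly in the labeled forest and in $v$, the algebra $X_v$ has a computable
copy. In this copy we can list the boxes, together with their vertices and the
child relation, and we can decide whether a given element contains a given node.
\end{lemma}

\begin{proof}
Let $P$ be a $\Pi^0_1(\Omega)$ statement. Write it as a conjunction of
statements $P_0,P_1,\dots$, where $P_n$ is uniformly decidable in
$\zero^{(2n)}$. Let $k$ be least such that $P_k$ fails, and let $k=\infty$ if
$P$ holds. For $m\in\omega$, put $\lambda_m^m=1$, and for $n<m$ put
\[
\lambda_m^n=
\begin{cases}
1+\omega\cdot\lambda_m^{n+1}&\text{if $P_n$ holds,}\\
1&\text{otherwise.}
\end{cases}
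\]
By downward induction on $n$, the ordering $\lambda_m^n$ has a
$\zero^{(2n)}$-computable copy, uniformly. So $\lambda_m^0$ is computable, and
it has order type $\omega^{\min(m,k)}$.

Let $K_\ell=(\omega^\ell+1+\eta)\cdot\omega$. Its interval algebra is $L_\ell$,
and the interval algebra of $K_\ell\cdot\omega^n$ is $M_\ell^n$. Let $Z(P,\ell)$
be the sum over $m$ of the interval algebras of $K_\ell\cdot\lambda_m^0$. This
algebra is uniformly computable. By Lemma \ref{absorb}(a), it is isomorphic to
$M_\ell^\omega$ if $P$ holds, and to $M_\ell^{k+1}$ otherwise.

The statement $\ell\notin\Lambda(v)$ is $\Pi^0_3(\Omega)$. Hence there are
$\Pi^0_1(\Omega)$ statements $P(v,\ell,j)$, given uniformly, such that
$\ell\notin\Lambda(v)$ if and only if $P(v,\ell,j)$ holds for infinitely many
$j$ \cite[Section 14.8]{Ro}. In the definition of $X_v$, replace (2) by the
shells $Z(P(v,\ell,j),\ell)$ for all $\ell\in\Lambda_d$ and $j\in\omega$.
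Unfolding this definition gives a computable algebra with the stated effective
properties.

The false statements contribute only further copies of shells listed in (1). If
$\ell\notin\Lambda(v)$, the true statements contribute the shells listed in (2).
If $\ell\in\Lambda(v)$, they contribute finitely many copies of $M_\ell^\omega$.
We merge these with the shell $N_\ell$, which absorbs them. Making these
rearrangements of basic shells in every box gives an isomorphism with $X_v$ that
preserves the boxes.
\end{proof}

We now define nodes and labels in an arbitrary computable Boolean algebra $\M$.
The elements that contain only finitely many $c$-points form an ideal $I_c$. An
atom modulo $I_c$ contains exactly one accumulation point of the $c$-points.

\begin{defn}
Let $\kappa$ be a kind. A \emph{$\kappa$-pointer} is an atom modulo $I_\kappa$.
The accumulation point of $\kappa$-points that it contains is a \emph{node of
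$\M$ of kind $\kappa$}. An element is \emph{$\ell$-bounded} if, for some $n$, it
contains no copy of $M_\ell^n$. A node $h$ \emph{shows} the label $\ell$ if it
has a neighborhood $b$ such that every $e\leq b$ with $h\notin e$ is
$\ell$-bounded.
\end{defn}

These notions are invariant under homeomorphisms between neighborhoods. We code
a node by its kind and its least pointer.

\begin{lemma}\label{read}
\begin{enumerate}
\item[(a)] Uniformly in $\M$, the set of nodes and the relation $h\in b$ are
decidable in $\Omega$, and the relation ``$h$ shows $\ell$'' is c.e.\ in $O$.
\item[(b)] In $X_v$, the nodes in this sense are exactly the centers of the
boxes, with the same kinds. A node with vertex $w$ of depth $d$ shows
$\ell\in\Lambda_d$ if and only if $\ell\in\Lambda(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An element is outside $I_c$ if and only if it contains arbitrarily many
disjoint copies of $L_c$. This is arithmetical for each $c$, by the proof of
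Lemma \ref{basic}. The node of a $\kappa$-pointer $a$ lies in $b$ if and only if
$a\cap b\notin I_\kappa$. Being $\ell$-bounded is $\Sigma^0_1(\Omega)$, so
showing $\ell$ is $\Sigma^0_3(\Omega)$.

(b) The $c$-points of $X_v$ are just the centers of the copies of $L_c$ used in
its definition. Indeed, any other point either lies in a superatomic or atomless
element, or is a limit of such centers. So the $\kappa$-points lie in the shells
$L_\kappa$ of the boxes of kind $\kappa$, and these boxes are pairwise disjoint.
The accumulation points of the $\kappa$-points are the centers of these boxes
and the limits of those centers. The isolated ones are the centers.

Let $h$ have vertex $w$. If $\ell\notin\Lambda(w)$, then every neighborhood of
$h$ contains a shell $M_\ell^\omega$, which is not $\ell$-bounded. If
$\ell\in\Lambda(w)$, let $b$ be the box of $h$ without the shell $N_\ell$. Every
shell of $b$ is $\ell$-bounded, since the color $\ell$ does not occur in deeper
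boxes. An element below $b$ that omits $h$ meets only finitely many shells, so
it is $\ell$-bounded too.
\end{proof}

\section{$\Delta^0_\alpha$ Categoricity of Boolean Algebras}

Fix a computable tree $T\subseteq\omega^{<\omega}$, which we may assume contains
the empty string. A \emph{position} is a pair $q=(\sigma,\gamma)$, where
$\sigma\in T$ and $\gamma$ is a string of the same length with entries in
$\omega\cup\{\infty\}$. The string $\gamma$ will be a guess about the outcomes
of the construction. Ordered by extension in both coordinates, the positions
form a tree $Q$. We write $|q|$ for the length of $\sigma$, $Q_d$ for the set of
positions of length $d$, and $\tau^-$ for the immediate predecessor of a
position $\tau$.

Let $G_d$ be the group of finite subsets of $Q_d$ under symmetric difference,
written $+$. Let $\pi:G_{d+1}\to G_d$ be the homomorphism with
$\pi\{\tau\}=\{\tau^-\}$. For $x\in G_{d+1}$ and $q\in Q_d$, let
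$x|q=\{\tau\in x:\tau^-=q\}$. Thus $q\in\pi x$ if and only if $x|q$ has odd
size.

The vertices of depth $d$ in our forest are the sequences
\[
v=(x_0,\dots,x_d)\in G_0\times\dots\times G_d .
\]
The parent of a vertex is obtained by deleting its last entry. There are two
roots, $v_0=(\emptyset)$ and $v_1=(Q_0)$. The kinds of depth $d$ are the members
of $G_0\times\dots\times G_{d-1}$, and
\[
\kappa(v)=(x_0+\pi x_1,\ x_1+\pi x_2,\ \dots,\ x_{d-1}+\pi x_d).
\]
For each kind of depth $d$ and each $x\in G_d$, there is exactly one vertex of
that kind with last entry $x$.

Let $\Lambda_0=\emptyset$. For $d\geq1$, let $\Lambda_d$ consist of the triples
$\langle q,r,y\rangle$, where $q\in Q_{d-1}$, $r\in\omega$, and $y$ is a finite
set of immediate successors of $q$. In the $O$-computable construction below,
each position $q$ has a \emph{round} $r(q)$, which starts at $0$ and sometimes
increases by one. Let $r^*(q)\in\omega\cup\{\infty\}$ be its limit. For
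$v=(x_0,\dots,x_d)$, we put $\langle q,r,y\rangle$ into $\Lambda(v)$ if and only
if
\[
r+2\leq r^*(q),\qquad\text{or}\qquad r\leq r^*(q)\ \text{ and }\ y=x_d|q .
\]
These sets are uniformly c.e.\ in $O$.

We call $q$ \emph{alive} if $r^*(q)=\infty$. In that case, all vertices of depth
$|q|+1$ have all the labels $\langle q,r,y\rangle$. If $q$ is not alive, then
$\langle q,r^*(q),x_d|q\rangle\in\Lambda(v)$, and
\begin{equation}\label{pin}
r\geq r^*(q)-1\ \text{ and }\ \langle q,r,y\rangle\in\Lambda(v)
\quad\Longrightarrow\quad y=x_d|q .
\end{equation}

\medskip
\noindent\textbf{Construction.}
Let $\M_0,\M_1,\dots$ list the partial computable structures in the language of
Boolean algebras. The oracle $O$ can tell which of them are Boolean algebras. We
keep counters $n_j$ for $j\in\omega$, initially $0$. For each $i$ we also keep a
finite function $\rho_i$, initially empty. Its arguments are pairs $(h,q)$,
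where $h$ is a node of $\M_i$ of depth $|q|+1$. The value $\rho_i(h,q)$ is a
finite set of immediate successors of $q$, and it is our reading of $x|q$ for
the last entry $x$ of the vertex of $h$.

A position $q=(\sigma,\gamma)$ is currently \emph{open to $i$} if $|q|>2i$ and
either $\gamma(2i)=\infty$ or $\gamma(2i)<n_{2i}$. Once open, it stays open.

A \emph{task} for $i$ is a triple $(h,\tau,b)$, where $h$ is a node of $\M_i$ of
some depth $d\geq2i+2$, $\tau\in Q_d$, and $b$ is an element containing $h$. A
function $\rho$ \emph{meets} this task if $\rho(h,\tau^-)$ is defined, and there
is a node $h'\in b$ of depth $d+1$ such that $\rho(h',\tau)$ is defined and
\begin{equation}\label{parity}
[\tau\in\rho(h,\tau^-)]+|\rho(h',\tau)|\equiv[\tau\in g]\pmod 2 .
\end{equation}
Here $g$ is the last entry of the kind of $h'$, and the brackets denote truth
values $0$ and $1$. By the definition of $\kappa$, the congruence
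(\ref{parity}) holds when $h'$ is a child of $h$ and both readings are correct.

At \emph{stage} $s$, we take the following steps in order.

\emph{Step 1.} For each $i<s$, set $n_{2i+1}=|W^O_{i,s}|$.

\emph{Step 2.} For each $i<s$ such that $\M_i$ is a Boolean algebra, look for a
finite function $\rho\supseteq\rho_i$, with code less than $s$, such that:
\begin{enumerate}
\item[(T1)] for every $(h,q)$ in the domain of $\rho$, the position $q$ is open
to $i$, and by stage $s$ we have seen that $h$ shows
$\langle q,r(q),\rho(h,q)\rangle$, where $r(q)$ is the current round;
\item[(T2)] $\rho$ meets every task $(h,\tau,b)$ for $i$ with code less than
$n_{2i}$ and with $\tau$ open to $i$.
\end{enumerate}
If there is such a $\rho$, we say that $\M_i$ \emph{passes}. We then replace
$\rho_i$ by the least such $\rho$ and increase $n_{2i}$ by one.

\emph{Step 3.} Increase $r(q)$ by one for each $q=(\sigma,\gamma)$ with code
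less than $s$ such that, for all $j<|q|$:
\begin{enumerate}
\item[(R1)] if $\gamma(j)$ is finite, then $n_j=\gamma(j)$;
\item[(R2)] if $\gamma(j)=\infty$, then $n_j$ has increased since $r(q)$ last
increased, or since the start if it never has.
\end{enumerate}

This completes the construction, which is $O$-computable by Lemma
\ref{read}(a). Let $\B_0$ and $\B_1$ be the computable copies of $X_{v_0}$ and
$X_{v_1}$ given by Lemma \ref{copy}. Their indices are found effectively from an
index for $T$. Let $\nu(j)\in\omega\cup\{\infty\}$ be the limit of $n_j$.

\begin{lemma}\label{alive}
A position $(\sigma,\gamma)$ is alive if and only if $\gamma$ is an initial
segment of $\nu$. Moreover, $\nu\equiv_T O''$.
\end{lemma}

\begin{proof}
The first statement follows at once from (R1) and (R2). The oracle $O''$ decides
whether $n_j$ is unbounded, and finds its limit if it is not. Conversely,
$\nu(2i+1)=\infty$ if and only if $W_i^O$ is infinite.
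\end{proof}

Call a position \emph{extendible} if it lies on an infinite path through $Q$
consisting of alive positions. By Lemma \ref{alive}, the extendible positions
are the pairs $(f\upharpoonright d,\nu\upharpoonright d)$, where $f$ is a path
through $T$.

\begin{defn}
Two vertices $(x_0,\dots,x_d)$ and $(x'_0,\dots,x'_d)$ are \emph{equivalent} if
they have the same kind and every member of $x_d+x'_d$ is extendible.
\end{defn}

Two vertices of depth $d$ have the same kind exactly when the differences
$e_j=x_j+x'_j$ satisfy $\pi e_{j+1}=e_j$ for all $j<d$. Hence the parents of
equivalent vertices are equivalent.

\begin{lemma}\label{equiv}
\begin{enumerate}
\item[(a)] If $v$ and $w$ are equivalent, then there is an isomorphism from the
subtree at $v$ to the subtree at $w$ that preserves kinds and labels and takes
each vertex to an equivalent one. In particular, $X_v^E\cong X_w^E$ for all $E$.
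\item[(b)] If a homeomorphism between neighborhoods takes a node with vertex $v$
to a node with vertex $w$, then $v$ and $w$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e_0,\dots,e_d$ be the differences between $v$ and $w$. Choose an
infinite path of alive positions through each member of $e_d$. For $j>d$, let
$e_j$ be the set of positions of length $j$ on these paths. Then
$\pi e_{j+1}=e_j$ for all $j$, so adding $e_j$ to the $j$th entry of each vertex
preserves kinds. It also preserves labels, because it changes $x_j|q$ only when
$q$ is alive.

(b) Let $\varphi$ be the homeomorphism, and let $h_d$ be the given node, of
depth $d$. Suppose that $h_j$ has been chosen. Every neighborhood of $h_j$
contains children of $h_j$, so we can choose a child $h_{j+1}$ whose image lies
in the box of $\varphi(h_j)$. Since $\varphi$ preserves kinds, this image has
depth $j+1$, and so it is a child of $\varphi(h_j)$.

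Let $e_j$ be the difference between the last entries of the vertices of $h_j$
and $\varphi(h_j)$. As kinds are preserved, $\pi e_{j+1}=e_j$. Thus each
$q\in e_j$ has an immediate successor in $e_{j+1}$. The vertices of $h_{j+1}$
and $\varphi(h_{j+1})$ have the same labels by Lemma \ref{read}(b), but their
last entries differ on the successors of $q$. By (\ref{pin}), $q$ is alive. So
each member of $e_d$ begins an infinite chain of alive positions. By Lemma
\ref{alive}, it is extendible.
\end{proof}

The next lemma says that every computable copy reveals the vertices of its deep
nodes, up to equivalence.

\begin{lemma}\label{reveal}
Suppose that $\M_i\cong\B_0$. Fix an isomorphism, and for a node $h$ of $\M_i$,
let $x(h)$ be the last entry of the corresponding vertex. Then
$\nu(2i)=\infty$. For nodes $h$ of depth $d\geq2i+2$, the sets
\[
R(h)=\{\tau\in Q_d:\tau\in\rho_i(h,\tau^-)\}
\]
are uniformly computable in $O$, and every member of the symmetric difference of
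$R(h)$ and $x(h)$ is extendible.
\end{lemma}

\begin{proof}
Suppose that $n_{2i}$ has a finite final value, and let $q$ be open to $i$ at
that value. By (R1) and (R2), $r(q)$ increases at most once after $\M_i$ passes
for the last time. In particular, $q$ is not alive.

Let $(h,q)$ be in the domain of the final $\rho_i$. At the last pass, $h$ was
seen to show $\langle q,r,\rho_i(h,q)\rangle$ for some $r\geq r^*(q)-1$. By
Lemma \ref{read}(b) and (\ref{pin}), we have $\rho_i(h,q)=x(h)|q$. So all the
readings are correct.

Only finitely many tasks $(h,\tau,b)$ are covered by (T2). For each of them,
both $\tau$ and $\tau^-$ are open to $i$. Choose a child $h'$ of $h$ in $b$, and
extend $\rho_i$ by the correct values at $(h,\tau^-)$ and $(h',\tau)$. The
resulting function satisfies (T2). It satisfies (T1) at all large stages, when
the finitely many rounds involved have settled and the corresponding labels have
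been seen. Hence $\M_i$ passes again, which is a contradiction.

Thus $\nu(2i)=\infty$, and every position of length greater than $2i$ is
eventually open to $i$. So every task is eventually met, and the sets $R(h)$ are
uniformly computable in $O$.

Call $(h,\tau)$ \emph{wrong} if $\tau$ belongs to exactly one of $R(h)$ and
$x(h)$. In that case $\tau^-$ is alive. Otherwise, $\M_i$ would pass after
$r(\tau^-)$ had settled, and (T1) and (\ref{pin}) would make
$\rho_i(h,\tau^-)$ correct.

Now let $(h,\tau)$ be wrong, and consider the task $(h,\tau,b)$, where $b$
corresponds to the box of $h$ under the fixed isomorphism. The node $h'$ that
meets this task is a child of $h$. So (\ref{parity}) holds both for the readings
and for the correct values. Therefore $\rho_i(h',\tau)$ and $x(h')|\tau$ have
sizes of different parity, and $(h',\tau')$ is wrong for some immediate
successor $\tau'$ of $\tau$. Repeating this argument gives an infinite chain of
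alive positions that starts at $\tau$. Hence $\tau$ is extendible.
\end{proof}

\begin{lemma}\label{recog}
Let $D=O''$ if $T$ has no path, and let $D=f\oplus O''$ if $f$ is the only path
through $T$. In either case, for every computable copy $\M_i$ of $\B_0$, the
relation $a\cong X_v^E$ is decidable in $D$, uniformly in $a$, $v$ and $E$.
\end{lemma}

\begin{proof}
Identify $\M_i$ with $X_{v_0}$ by a fixed isomorphism. There is at most one
extendible position of each length, and $D$ can find it. So, given $v$, the
oracle $D$ can list the one or two vertices equivalent to $v$.

For a node $h$ of depth at least $2i+2$, the set $R(h)$ is finite by Lemma
\ref{reveal}, and $O'$ can find a bound on its members. Let $u(h)$ be the vertex
that has the kind of $h$ and the last entry $R(h)$. The function $u$ is
computable in $O'$, and $u(h)$ is equivalent to the vertex of $h$.

Let $v$ have depth $d$. We claim that $a\cong X_v^E$ if and only if the
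following five conditions hold.
\begin{enumerate}
\item[(C1)] The element $a$ is a $\kappa(v)$-pointer, with node $h$ say, and
every other node in $a$ has depth greater than $d$.
\item[(C2)] For every node $h'\in a$ of depth at least $\max(d,2i+2)$, the
initial segment of $u(h')$ of depth $d$ is equivalent to $v$.
\item[(C3)] Every color that occurs in $a$ occurs in $X_v^E$.
\item[(C4)] For every $\ell\in\Lambda_d\setminus E$, the element $a$ is an atom
modulo $I_{\ell+1}$.
\item[(C5)] For every $\ell\in E\cap\Lambda(v)$, each $e\leq a$ with $h\notin e$
is $\ell$-bounded.
\end{enumerate}
The set of colors that occur in $X_v^E$ is c.e., so (C1), (C3) and (C4) are
$\Pi^0_1(\Omega)$. Given the list of vertices equivalent to $v$, condition (C2)
is $\Pi^0_1(O')$. Given the finite set $E\cap\Lambda(v)$, which $O'$ can find,
condition (C5) is $\Pi^0_2(\Omega)$. So the claim will prove the lemma.

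If $a\cong X_v^E$, then (C2) follows from Lemma \ref{equiv}(b), and the other
conditions follow from the definition of $X_v^E$.

Conversely, assume (C1)--(C5). Every node in $a$ has descendants in $a$ of
arbitrarily large depth. So (C2) implies that the vertex of every node in $a$
extends a vertex equivalent to $v$. In particular, the vertex of $h$ is
equ\-iv\-al\-ent to $v$. By Lemma \ref{equiv}(a), some tail $t\leq a$ of the box
of $h$ is isomorphic to $X_v^{E'}$ for a finite $E'$. For $\ell\in E$, the color
$\ell+1$ does not occur in $X_v^E$, so (C3) gives $E\subseteq E'$.

Cut $a\setminus t$ into finitely many pieces, each of which is a tail of a box
or a copy of a basic algebra inside a basic shell. The center of such a tail has
depth greater than $d$, by (C1). Its vertex is then equivalent to a proper
descendant of $v$, by Lemma \ref{equiv}(a). So the tail is isomorphic to a factor
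of a repeated shell of $X_v$.

The same is true of most of the basic pieces. It holds for $S_k$ and $C$,
because arbitrarily large colors occur in the boxes below $v$. It holds for
$L_\kappa$, where $\kappa$ is a kind, by (C3). It holds for $M_\ell^\beta$,
$L_{\ell+1}$ and $N_\ell$ when the label $\ell$ has depth greater than $d$,
since then $N_\ell$ occurs in a box below $v$. Labels of depth less than $d$ do
not occur, by (C3). For $\ell\in\Lambda_d$, the algebras $M_\ell^n$ with
$n<\omega$ are repeated shells, and so is $M_\ell^\omega$ when
$\ell\notin\Lambda(v)$. By Lemma \ref{absorb}(b), the tail $t$ absorbs all the
pieces considered so far.

The remaining pieces are copies of $N_\ell$ and $L_{\ell+1}$ with
$\ell\in\Lambda_d$, and of $M_\ell^\omega$ with $\ell\in\Lambda(v)$. By (C3) and
(C5), there are none with $\ell\in E$. Let $\ell\in\Lambda_d\setminus E$. By
(C4), there is exactly one copy of $N_\ell$ among these pieces and the shells of
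$t$. That copy absorbs the other remaining pieces that belong to $\ell$. Thus
$a$ is isomorphic to $X_v^{E'}$ together with one copy of $N_\ell$ for each
$\ell\in E'\setminus E$. This is $X_v^E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $T$ has a path, then the root of $Q$ is extendible. So $v_0$ and $v_1$
are equivalent, and $\B_0\cong\B_1$ by Lemma \ref{equiv}(a).

Conversely, let $\varphi:\B_0\to\B_1$ be an isomorphism, which we also regard as
a homeomorphism. If $h$ is a node of $\B_0$, then $\varphi(h)$ is the only node
of the same kind in the image of the box of $h$. By Lemma \ref{copy}, we can
therefore compute the action of $\varphi$ on nodes from $\varphi$ alone.

The only node of depth $0$ in $\B_0$ goes to the only node of depth $0$ in
$\B_1$. Starting there, we can compute from $\varphi$ sequences $h_j$ and $e_j$
as in the proof of Lemma \ref{equiv}(b), with $e_0=Q_0$. Choosing for each
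$q\in e_j$ a successor in $e_{j+1}$, we compute an infinite path of alive
positions. Its first coordinates form a path through $T$. By Lemma \ref{alive},
its second coordinates form $\nu$, which computes $O''=\zero^{(\omega+4)}$.

(b), (c) Let $D$ be as in Lemma \ref{recog}, and let $\M$ be a computable copy
of $\B_0$. By Lemmas \ref{basic} and \ref{recog}, in both $\M$ and $\B_0$ the
oracle $D$ decides whether a given element is a copy of a given standard
algebra.

We build an isomorphism by a back-and-forth argument. At each step we have
partitions $a_1,\dots,a_k$ of $\B_0$ and $b_1,\dots,b_k$ of $\M$ with
$a_j\cong b_j$ for all $j$. We begin with the trivial partitions. Given the next
element of either algebra, search for partitions of each $a_j$ and $b_j$, with
their pieces paired, such that the given element is a union of pieces and paired
pieces are copies of the same standard algebra. Such partitions exist, because
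$a_j\cong b_j$ and every nonzero element is a finite disjoint union of copies of
standard algebras. The search is computable in $D$, and so is the resulting
isomorphism.
\end{proof}

We conclude with the consequences announced in the introduction.

\begin{corollary}\label{complete}
For every computable ordinal $\alpha\geq\omega+4$, the index set of the
$\Delta^0_\alpha$ categorical Boolean algebras is $\Pi^1_1$ complete.
\end{corollary}

\begin{proof}
The set is $\Pi^1_1$, since isomorphism of computable structures is $\Sigma^1_1$
and $\Delta^0_\alpha$ isomorphism is hyperarithmetical.

Let $P$ be a $\Pi^1_1$ complete set. Take uniformly computable trees such that
the $e$th tree has no path exactly when $e\in P$. Form the product of each of
them with a fixed computable tree that has a path but no hyperarithmetical path
(see \cite[Chapter 16]{Ro}). Let $\B_0^e$ and $\B_1^e$ be the algebras given by
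Theorem \ref{main} for the $e$th product.

If $e\in P$, then $\B_0^e$ is $\Delta^0_{\omega+4}$ categorical. If $e\notin P$,
then $\B_0^e$ and $\B_1^e$ are isomorphic, but no isomorphism between them is
hyperarithmetical. So $e\in P$ if and only if $\B_0^e$ is $\Delta^0_\alpha$
categorical.
\end{proof}

\begin{corollary}
For every computable ordinal $\alpha$, there is a $\Delta^0_{\omega+4}$
categorical Boolean algebra that is not relatively $\Delta^0_\alpha$
categorical. In particular, plain and relative $\Delta^0_\alpha$ categoricity
differ for Boolean algebras whenever $\alpha\geq\omega+4$.
\end{corollary}

\begin{proof}
Otherwise, with the notation of Corollary \ref{complete}, we would have $e\in P$
if and only if $\B_0^e$ is relatively $\Delta^0_\alpha$ categorical. By Theorem
\ref{scott}, this condition is $\Sigma^1_1$. But $P$ is not $\Sigma^1_1$.
\end{proof}

\begin{corollary}
Let $\mathbf d\geq\zero^{(\omega+4)}$ be the degree of the unique path through
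some computable tree. Then $\mathbf d$ is the strong degree of categoricity of a
Boolean algebra. In particular, this holds whenever
$\zero^{(\alpha)}\leq\mathbf d\leq\zero^{(\alpha+1)}$ for a computable ordinal
$\alpha\geq\omega+4$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to that tree. By (c), $\B_0$ is $\mathbf d$-computably
categorical. By (a), $\B_1$ is a computable copy of $\B_0$, and every
isomorphism between them computes $\mathbf d$. For the second statement, it is
known that every degree between $\zero^{(\alpha)}$ and $\zero^{(\alpha+1)}$
contains the unique path through a computable tree; see \cite{CR}.
\end{proof}

\bigskip

\textbf{Open Question}: What is the least $\alpha$ for which $\Delta^0_\alpha$
categoricity of Boolean algebras is $\Pi^1_1$ complete? Is every strong degree
of categoricity above $\zero^{(\omega+4)}$ the degree of categoricity of a
Boolean algebra?

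\begin{thebibliography}{99}

\bibitem{AJK} C.J. Ash, C.G. Jockusch and J.F. Knight, ``Jumps of orderings,''
\emph{Transactions of the American Mathematical Society} 319 (1990),
pp.\ 573--599.

\bibitem{AK} C.J. Ash and J.F. Knight, \emph{Computable Structures and the
Hyperarithmetical Hierarchy} (Elsevier, Amsterdam, 2000).

\bibitem{AKMS} C. Ash, J. Knight, M. Manasse and T. Slaman, ``Generic copies of
countable structures,'' \emph{Annals of Pure and Applied Logic} 42 (1989),
pp.\ 195--205.

\bibitem{B13} N.A. Bazhenov, ``Degrees of categoricity for superatomic Boolean
algebras,'' \emph{Algebra and Logic} 52 (2013), pp.\ 179--187.

\bibitem{B14} N.A. Bazhenov, ``$\Delta^0_2$-categoricity of Boolean algebras,''
\emph{Journal of Mathematical Sciences} 203 (2014), pp.\ 444--454.

\bibitem{B21} N.A. Bazhenov, ``Categoricity spectra of computable structures,''
\emph{Journal of Mathematical Sciences} 256 (2021), pp.\ 34--50.

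\bibitem{CCHM} W. Calvert, D. Cenzer, V. Harizanov and A. Morozov, ``Effective
categoricity of equivalence structures,'' \emph{Annals of Pure and Applied
Logic} 141 (2006), pp.\ 61--78; arXiv:0805.1887.

\bibitem{CG} R. Camerlo and S. Gao, ``The completeness of the isomorphism
relation for countable Boolean algebras,'' \emph{Transactions of the American
Mathematical Society} 353 (2001), pp.\ 491--518.

\bibitem{Ch} J. Chisholm, ``Effective model theory vs.\ recursive model
theory,'' \emph{Journal of Symbolic Logic} 55 (1990), pp.\ 1168--1191.

\bibitem{CR} B.F. Csima and D. Rossegger, ``Degrees of categoricity and treeable
degrees,'' arXiv:2209.04524.

\bibitem{DKLLMT} R.G. Downey, A.M. Kach, S. Lempp, A.E.M. Lewis-Pye,
A. Montalb\'an and D.D. Turetsky, ``The complexity of computable categoricity,''
\emph{Advances in Mathematics} 268 (2015), pp.\ 423--466.

\bibitem{DMN} R. Downey, A.G. Melnikov and K.M. Ng, ``On
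$\Delta^0_2$-categoricity of equivalence relations,'' \emph{Annals of Pure and
Applied Logic} 166 (2015), pp.\ 851--880.

\bibitem{Fe} L. Feiner, ``Hierarchies of Boolean algebras,'' \emph{Journal of
Symbolic Logic} 35 (1970), pp.\ 365--374.

\bibitem{FHT} E. Fokina, V. Harizanov and D. Turetsky, ``Computability-theoretic
categoricity and Scott families,'' \emph{Annals of Pure and Applied Logic} 170
(2019), pp.\ 699--717.

\bibitem{FKM} E.B. Fokina, I. Kalimullin and R. Miller, ``Degrees of
categoricity of computable structures,'' \emph{Archive for Mathematical Logic}
49 (2010), pp.\ 51--67.

\bibitem{G} S.S. Goncharov, ``The quantity of non-autoequivalent
constructivizations,'' \emph{Algebra and Logic} 16 (1977), pp.\ 169--185.

\bibitem{GD} S.S. Goncharov and V.D. Dzgoev, ``Autostability of models,''
\emph{Algebra and Logic} 19 (1980), pp.\ 28--37.

\bibitem{GHKMMS} S. Goncharov, V. Harizanov, J. Knight, C. McCoy, R. Miller and
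R. Solomon, ``Enumerations in computable structure theory,'' \emph{Annals of
Pure and Applied Logic} 136 (2005), pp.\ 219--246.

\bibitem{GHM} D. Gonzalez, M. Harrison-Trainor and A. Montalb\'an, ``Boolean
algebras are faithfully Borel complete,'' arXiv:2612.00354.

\bibitem{KT} A.M. Kach and D. Turetsky, ``$\Delta^0_2$-categoricity of
equivalence structures,'' \emph{New Zealand Journal of Mathematics} 39 (2009),
pp.\ 143--149.

\bibitem{Mc1} C.F.D. McCoy, ``$\Delta^0_2$-categoricity in Boolean algebras and
linear orderings,'' \emph{Annals of Pure and Applied Logic} 119 (2003),
pp.\ 85--120.

\bibitem{Mc2} C.F.D. McCoy, ``On $\Delta^0_3$-categoricity for linear orders and
Boolean algebras,'' \emph{Algebra and Logic} 41 (2002), pp.\ 295--305.

\bibitem{R} J.B. Remmel, ``Recursive isomorphism types of recursive Boolean
algebras,'' \emph{Journal of Symbolic Logic} 46 (1981), pp.\ 572--594.

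\bibitem{Ro} H. Rogers, \emph{Theory of Recursive Functions and Effective
Computability} (McGraw-Hill, New York, 1967).

\bibitem{T} D. Turetsky, ``Coding in the automorphism group of a computably
categorical structure,'' \emph{Journal of Mathematical Logic} 20 (2020),
2050016.

\end{thebibliography}
\end{document}
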